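\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[english]{babel}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\Db}{\overline{D}}
\newcommand{\kb}{\overline{\kappa}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[The Nash problem at infinity]{\textbf{The Nash problem at infinity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
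Let $X$ be a complex affine variety with isolated singularities. Its space of
formal loops consists of the arcs on $X$ and of the arcs which go to infinity.
Each maximal irreducible family of loops determines a divisorial valuation, and
we ask which valuations occur. For a normal surface we prove that they are
exactly those whose log discrepancy on the log minimal model is smaller than
$1$, and that none occurs if the logarithmic Kodaira dimension is $-\infty$.
The corresponding condition is sufficient in every dimension. For a threefold
of non-negative logarithmic Kodaira dimension, we prove that the valuations all
of whose multiples occur are the integral points of the essential skeleton.
\end{abstract}

\maketitle

\par\medskip\centerline{\rule{2cm}{0.2mm}}\medskip

\section{Introduction}

Let $X\subset\A^N$ be an irreducible complex affine variety of dimension
$n\geq1$, with at most isolated singularities. Choose a resolution $U\to X$ and
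a smooth projective variety $Y\supset U$ such that $D=Y\setminus U$ is a divisor
with simple normal crossings. We call $(Y,D)$ a \textit{log compactification}
of $X$.

A \textit{loop} on $X$ is a morphism $\Spec K((t))\to X$, where $K$ is a field
containing $\C$. The loops whose coordinates have poles of order at most $k$
are the points of an affine scheme $L_kX$. The scheme $L_0X$ is the space of
arcs, and the increasing union $LX$ of the schemes $L_kX$ is the \textit{space
of loops}. A \textit{family} is an irreducible closed subset of some $L_kX$, and
a \textit{component} of $LX$ is a maximal family.

By a \textit{divisorial valuation} we mean either the trivial valuation $0$ of
$\C(X)$ or a valuation $q\cdot\ord_E$, where $q\geq1$ is an integer and $E$ is a
prime divisor on a smooth variety birational to $X$. Each such $v$ defines a
family $N(v)$, and every component is of this form for a unique $v$ (Theorem
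\ref{general}). One is led to the question:

\medskip
\textit{For which $v$ is $N(v)$ a component of $LX$?}
\medskip

We call it \textit{the Nash problem at infinity}. Nash \cite{N 95} asked the
corresponding question for the arcs through a singular point, in order to read
the essential part of a resolution in a space attached intrinsically to the
singularity. Here the resolution is replaced by the compactification. The
following is known about the original problem and its variants:

$\bullet$ for surfaces, the components correspond to the curves of the minimal
resolution; this was proved for a class of non-rational singularities by
Pl\'enat and Popescu-Pampu \cite{PP 06} and in general by Fern\'andez de
Bobadilla and Pe Pereira \cite{FP 12};

$\bullet$ from dimension three on, an essential divisor may fail to give a
component, by the examples of Ishii and Koll\'ar \cite{IK 03}, de Fernex
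\cite{dF 13}, and Johnson and Koll\'ar \cite{JK 13};

$\bullet$ the exceptional divisors of a minimal model always give components, by
de Fernex and Docampo \cite{FD 16}; an analogue for contact loci was proved by
Budur, de la Bodega, de Lorenzo Poza, Fern\'andez de Bobadilla and Pe{\l}ka
\cite{B 24};

$\bullet$ the connected components of the space of short holomorphic arcs on a
normal surface singularity were determined by Koll\'ar and N\'emethi
\cite{KN 15}.

\medskip
We know of no earlier treatment of the problem at infinity. It differs from the
local one in that a loop can acquire a pole of higher order when it is deformed.
There may be infinitely many components, as for $\C^*$, or none, as for $\C$.

Our answer is in terms of the spaces $P_m=H^0(Y,m(K_Y+D))$, $m\geq1$, which
depend only on $X$. One writes $\kb(X)=-\infty$ if they all vanish and
$\kb(X)\geq0$ otherwise. Let $v=q\cdot\ord_E$, and let $y_1,\dots,y_n$ be local
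coordinates at a general point of $E$, with $E=\{y_1=0\}$. For a non-zero
rational $m$-canonical form, set:
$$\omega=g\cdot\Big(\frac{dy_1}{y_1}\wedge dy_2\wedge\dots\wedge dy_n\Big)^{\otimes m},
\qquad a_\omega(v):=\frac{v(g)}{m},$$
and put $a_\omega(0):=0$. We define:
$$a(v):=\inf\{a_\omega(v)\ |\ m\geq1,\ 0\neq\omega\in P_m\}\in[0,+\infty].$$
If $n\leq3$ and $\kb(X)\geq0$, this is the log discrepancy of $v$ on a log
minimal model of $(Y,D)$. The valuations with $a(v)=0$ are then the integral
points of the \textit{essential skeleton}, a notion due to Kontsevich and
Soibelman \cite{KS 06} and to Musta\c{t}\u{a} and Nicaise \cite{MN 15} (see
\cite{MMS 18} for pairs). Our main result (Theorem \ref{surfaces}) solves the
problem for surfaces:

\medskip
\textit{If $X$ is a normal affine surface, then $v\mapsto N(v)$ is a bijection
from the set of divisorial valuations with $a(v)<1$ onto the set of components
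of $LX$.}
\medskip

In every dimension, the inequality $a(v)<1$ implies that $N(v)$ is a component
(Theorem \ref{general}). This settles the problem for the log Calabi--Yau
varieties which contain a torus (Corollary \ref{torus}). In dimension three the
inequality is no longer necessary (Remark \ref{examples}), but it becomes so
after passing to multiples (Theorem \ref{threefolds}):

\medskip
\textit{If $\dim X=3$ and $\kb(X)\geq0$, then $a(v)=0$ if and only if $N(qv)$ is
a component of $LX$ for every $q\geq1$.}
\medskip

We do not obtain the complete list of components in dimension three, and we do
not prove the last equivalence in higher dimensions.

\medskip

\section{Families of loops and wedges} \label{families}

The hypothesis on the singularities of $X$ is used in this section only in
Corollary \ref{dominant}.

For a $\C$-algebra $R$, put $R((t))=R[[t]][1/t]$. A morphism $\Spec R((t))\to X$
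is the same thing as a morphism $\Spec R\to L_kX$ for some $k$. If $R$ is a
domain, all the loops so parametrized are therefore specializations of the
generic one. A loop $\gamma$ is \textit{dominant} if its image is the generic
point of $X$. It then defines a valuation $\ord_\gamma(f)=\ord_t f(\gamma)$ on
$\C(X)$. A loop which specializes to a dominant loop is dominant.

Let $v=q\cdot\ord_E$. Choose a smooth affine open set $W$ of the model
containing $E$, with \'etale coordinates $y_1,\dots,y_n$, such that
$E\cap W=\{y_1=0\}\neq\emptyset$ and such that $W\setminus E\to X$ is a
morphism. The arcs of $W$ along which $y_1$ has order exactly $q$ form an
integral affine scheme. Its generic point gives a loop $\gamma_v$ on $X$, and
$N(v)$ is by definition the closure of $\gamma_v$. For $v=0$ we take $q=0$ and
the generic arc of a smooth open subset of $X$. The point $\gamma_v$ does not
depend on the choices. Its valuation is $v$, so the map $v\mapsto N(v)$ is
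injective. Writing
$$y_1(\gamma_v)=t^q\sum_{j\geq0}a_{1j}t^j,\qquad
  y_i(\gamma_v)=\sum_{j\geq0}a_{ij}t^j\quad(i\geq2),$$
one gets a transcendence basis $(a_{ij})$ of the residue field $K_v$ of
$\gamma_v$.

Let $K$ be a finite extension of $K_v$. A derivation $\partial\in\Der_\C(K)$ acts
coefficientwise on $K((t))$. It defines a tangent vector
$\partial\gamma_v:f\mapsto\partial(f(\gamma_v))$ to $X$ along $\gamma_v$. As the
values $\partial a_{ij}$ are arbitrary, these vectors form a lattice in the
$n$-dimensional $K((t))$-vector space of all tangent vectors along $\gamma_v$:
\begin{equation}\label{lattice}
\Lambda_v:=\{\partial\gamma_v\ |\ \partial\in\Der_\C(K)\}
 =K[[t]]\,y_1\partial_{y_1}\oplus\bigoplus_{i\geq2}K[[t]]\,\partial_{y_i}.
\end{equation}
We also view tangent vectors as elements of $K((t))^N$.

By properness, a dominant loop $\gamma$ extends to an arc on $Y$. Let
$z_1,\dots,z_l$ be local equations of the components of $D$ through its center.
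Denote by $w(\gamma)$ the monomial valuation with weights $\ord_\gamma(z_j)$ at
the generic point of the stratum $\{z_1=\dots=z_l=0\}$. It is divisorial, and it
is trivial if $l=0$. We say that a valuation of this form is \textit{monomial}
for $(Y,D)$.

\begin{lemma} \label{member}
Let $\gamma$ be a dominant loop.

(i) If $\ord_\gamma$ is a divisorial valuation $v$, then $\gamma\in N(v)$.

(ii) One has $\gamma\in N(w(\gamma))$. Moreover,
$w(\gamma)(g)\leq\ord_\gamma(g)$ for every $g$ which is regular at the center of
$\gamma$ on $Y$.
\end{lemma}

\textit{Proof:} In case (i), $\gamma$ belongs to the integral scheme of arcs
used to define $\gamma_v$. For (ii), choose an affine neighborhood $W\subset Y$
of the center, on which $g$ is regular and the $z_j$ are part of a system of
\'etale coordinates. We may assume that $W$ meets no other component of $D$ and
that the stratum is irreducible in $W$. The arcs of $W$ along which each $z_j$
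has order exactly $\ord_\gamma(z_j)$ form an integral affine scheme $\Spec R$.
The universal arc maps $\Spec R((t))$ to $U$, hence to $X$. The generic member
specializes to $\gamma$ and its valuation is $w(\gamma)$. This gives the
inequality, and we conclude by (i). \hfill $\Box$

\medskip
The next lemma is the version for loops of a lemma of Denef and Loeser
\cite[4.1]{DL 99}. Let $\gamma\in L_kX$ be a loop which does not lie in the
singular locus. If $x$ denotes the coordinates of $\A^N$, put $z=t^kx$. Choose
$c=N-n$ equations which generate the ideal of $X$ at the image of $\gamma$.
After multiplying them by a power of $t$, view them as polynomials
$g=(g_1,\dots,g_c)$ in $(t,z)$. Split $z=(z',z'')\in\A^n\times\A^c$ in such a way
that the order $e$ of $\det(\partial g/\partial z'')$ along $\gamma$ is minimal
among those of the $c\times c$ minors of $\partial g/\partial z$. For $M\geq e$,
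let $\bar z$ be the truncation of $z(\gamma)$ modulo $t^{M+1}$, and let
$\kappa_M$ be the field generated over $\C$ by its coefficients.

\begin{lemma} \label{hensel}
The $\kappa_M$-scheme of loops on $X$ of the form $z=\bar z+t^{M+1}u$, with
$u=(u',u'')$ a vector of power series, is the affine space whose coordinates are
the coefficients of $u'$. Its generic point is a dominant loop.
\end{lemma}

\textit{Proof:} Multiply the system $g(\bar z+t^{M+1}u)=0$ by the adjugate of
$(\partial g/\partial z'')(\bar z)$ and divide by $t^{M+1+e}$. By Cramer's rule
and the minimality of $e$, the system becomes:
$$b+Bu'+\varepsilon u''+t^{M+1-e}Q(u)=0.$$
Here $\varepsilon$ is a unit of $\kappa_M[[t]]$, and the matrix $B$ and the
polynomial map $Q$ have their coefficients in $\kappa_M[[t]]$. The same is true
of $b$, because $\gamma$ is a solution. Hence the system expresses recursively
the coefficients of $u''$ as polynomials in those of $u'$. It defines the
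spectrum of a polynomial ring $R$.

There is a polynomial $h$ with $h(\gamma)\neq0$ which multiplies the ideal of $X$
into the ideal of the chosen equations. As $R((t))$ is a domain, the universal
solution lies on $X$. Its first $n$ coordinates are algebraically independent
over $\C$, so the generic loop is dominant. \hfill $\Box$

\begin{corollary} \label{dominant}
Every loop is a specialization of a dominant loop.
\end{corollary}

\textit{Proof:} By Lemma \ref{hensel}, only the constant loop at a singular
point $p$ remains to be treated. Take a dominant arc $\gamma$ on $U$ through a
point above $p$. The image in $X$ of $\gamma(st)$ specializes to the constant
loop for $s=0$. \hfill $\Box$

\medskip
A \textit{wedge at $v$} is a morphism $\Phi:\Spec K[[s]]((t))\to X$ which reduces
to $\gamma_v$ modulo $s$, where $K$ is a finite extension of $K_v$. Its
\textit{generic loop} is the induced loop over $K((s))$. Let $\cO$ be the local
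ring of $L_kX$ at $\gamma_v$ and $\m$ its maximal ideal. A wedge is given by a
local homomorphism $\cO\to K[[s]]$, for some $k$. We say that it is
\textit{trivial} if this homomorphism vanishes on $\m$, that is, if the generic
loop is the same point of $LX$ as $\gamma_v$.

The following proposition adapts Reguera's curve selection lemma \cite{R 06}.

\begin{proposition} \label{selection}
The ideal $\m$ is finitely generated. The family $N(v)$ is a component if and
only if all the wedges at $v$ are trivial.
\end{proposition}

\textit{Proof:} We apply Lemma \ref{hensel} to $\gamma_v$. Choose $M\geq e$ so
large that $\Lambda_v$ contains all the tangent vectors whose $z$-coordinates are
divisible by $t^{M+1}$. By the minimality of $e$, the $z'$-coordinates of such a
vector are arbitrary multiples of $t^{M+1}$. By (\ref{lattice}), there are
therefore derivations of $K_v$ which vanish on $\kappa_M$ and take arbitrary
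values on the coefficients of $u'(\gamma_v)$. These coefficients are thus
algebraically independent over $\kappa_M$, and $\gamma_v$ is the generic point of
the affine space of Lemma \ref{hensel}.

The algebraic relations between the finitely many coefficients of $\bar z$
generate a finitely generated ideal $\mathfrak a\subset\cO$. The ring
$\cO/\mathfrak a$ is the local ring of that affine space at $\gamma_v$, so it is a
field. Hence $\m=\mathfrak a$.

It follows that the completion $\widehat\cO$ is Noetherian, with maximal ideal
$\m\widehat\cO$. Suppose that $N(v)$ is not a component. Then, for large $k$, the
ideal $\m$ is not nilpotent. By Nakayama's lemma, $\m^j\neq\m^{j+1}$ for all $j$,
so $\dim\widehat\cO\geq1$. The normalization of a one-dimensional integral
quotient of $\widehat\cO$ has the form $K[[s]]$, and it gives a non-trivial wedge.
The converse is clear. \hfill $\Box$

\medskip

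\section{A criterion for a family to be a component} \label{criterion}

As in de Fernex and Docampo \cite{FD 16}, we obtain an obstruction to the
existence of a wedge by pulling back canonical forms. We do not resolve the
wedge. Instead, we evaluate the forms on vector fields which come from
derivations of its coefficients.

\begin{lemma} \label{outgoing}
Let $\Phi$ be a non-trivial wedge at $v$. There exist a derivation $\delta$ of
$K[[s]]$ and an integer $j\geq0$ such that $\delta\Phi=s^j\xi$, where
$\xi\in K[[s]]((t))^N$ and $\xi|_{s=0}\notin\Lambda_v$.
\end{lemma}

\textit{Proof:} Suppose the contrary, and put $\delta_0=\partial/\partial s$.
Assume that $\delta_j$ has been constructed, with $\delta_j\Phi=s^j\xi_j$. Then
$\xi_j|_{s=0}=-\partial_j\gamma_v$ for some $\partial_j\in\Der_\C(K)$. Let
$\partial_j$ act coefficientwise on $K[[s]]$ and put
$\delta_{j+1}=\delta_j+s^j\partial_j$. Then $s^{j+1}$ divides $\delta_{j+1}\Phi$.

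In the limit, the derivation $\delta=\partial/\partial s+\sum_js^j\partial_j$
annihilates all the coefficients of $\Phi$, hence the image of $\cO$ in $K[[s]]$.
But $\delta$ lowers by exactly one the order of any non-zero element of
$sK[[s]]$. So $\m$ is mapped to $0$, and $\Phi$ is trivial. \hfill $\Box$

\begin{proposition} \label{drop}
Suppose that $N(v)$ is not a component. Then there exists a valuation $w$,
monomial for $(Y,D)$, such that $N(v)\subsetneq N(w)$ and
$$0\leq a_\omega(w)\leq a_\omega(v)-1$$
for every $m\geq1$ and every non-zero $\omega\in P_m$.
\end{proposition}

\textit{Proof:} By Proposition \ref{selection}, there is a non-trivial wedge
$\Phi$ at $v$. Its generic loop $\gamma$ is dominant. Put $w=w(\gamma)$. By Lemma
\ref{member}, $N(v)\subsetneq N(w)$.

Let $\delta$, $j$ and $\xi$ be as in Lemma \ref{outgoing}. The vector
$\xi_0=\xi|_{s=0}$ is tangent to $X$ along $\gamma_v$ and does not belong to
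$\Lambda_v$. So there are an integer $b\geq1$ and derivations
$\partial_2,\dots,\partial_n$ of $K$ such that
$(t^b\xi_0,\partial_2\gamma_v,\dots,\partial_n\gamma_v)$ is a basis of
$\Lambda_v$. Let $R=K[[s,t]][1/t]$, and consider the following element of its
field of fractions:
$$F:=\omega(\xi,\partial_2\Phi,\dots,\partial_n\Phi)
   =s^{-jm}\,\omega(\delta\Phi,\partial_2\Phi,\dots,\partial_n\Phi).$$
We show that $F\in K[[s,t]]$ by examining its possible poles.

The ring $R$ is a Dedekind domain and $U\to X$ is proper, so $\Phi$ lifts to a
morphism $\Spec R\to U$. The form $\omega$ is regular on $U$, and
$\delta,\partial_2,\dots,\partial_n$ are derivations of $R$. The second
expression of $F$ shows then that $F\in R[1/s]$.

As $\gamma_v$ is dominant, $\Phi$ maps $\C(X)$ into the local ring $R_{(s)}$, and
$\xi$ defines a derivation $\C(X)\to R_{(s)}$. The first expression shows that $F$
is regular along $s=0$. Therefore $F\in R$. Moreover, by (\ref{lattice}) and the
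definition of $a_\omega(v)$:
\begin{equation}\label{special}
\ord_t\big(F|_{s=0}\big)=m\,a_\omega(v)-mb.
\end{equation}

Consider finally $\gamma$ as an arc $\Spec K((s))[[t]]\to Y$. Near its center,
write $\omega=g\cdot\eta^{\otimes m}$, where $\eta$ generates $K_Y+D$ and $g$ is
regular. If $z$ is a local equation of a component of $D$, then $z(\gamma)$ is a
power of $t$ times a unit. Hence $\partial(z(\gamma))/z(\gamma)$ belongs to
$K((s))[[t]]$, for every derivation $\partial$ of $K((s))$. So the vectors
$\delta\Phi,\partial_2\Phi,\dots,\partial_n\Phi$ are logarithmic along $\gamma$,
and Lemma \ref{member} gives:
\begin{equation}\label{generic}
\ord_tF\geq\ord_\gamma(g)\geq w(g)\geq0.
\end{equation}
Thus $F\in K[[s,t]]$, and $\ord_tF\leq\ord_t(F|_{s=0})$.

The valuation $w$ is extracted by blowing up strata of $D$, and such blow-ups
preserve the generators of the log canonical sheaf. So $w(g)=m\,a_\omega(w)$. We
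conclude by comparing (\ref{special}) and (\ref{generic}). \hfill $\Box$

\begin{theorem} \label{general}
Let $X$ be an affine variety with isolated singularities.

(i) Every component of $LX$ is of the form $N(v)$, for a unique divisorial
valuation $v$. This valuation is monomial for every log compactification.

(ii) If $a(v)<1$, then $N(v)$ is a component.

(iii) If $\kb(X)\geq0$, then every loop belongs to a component.
\end{theorem}

\textit{Proof:} By Corollary \ref{dominant} and Lemma \ref{member}, every family
is contained in some $N(w)$ with $w$ monomial for $(Y,D)$. This proves (i), since
$(Y,D)$ is arbitrary and $v\mapsto N(v)$ is injective. Assertion (ii) follows
from Proposition \ref{drop}. For (iii), fix $0\neq\omega\in P_m$ and apply
Proposition \ref{drop} repeatedly. The number $a_\omega$ stays non-negative and
decreases by at least $1$ at each step, so one reaches a component.
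\hfill $\Box$

\begin{corollary} \label{torus}
Suppose that $X$ is smooth and contains as an open subset a torus $(\C^*)^n$
whose invariant volume form is regular on $X$. Then the components of $LX$ are
the families $N(v_\lambda)$, where $\lambda\in\Z^n$ and $v_\lambda$ is the toric
valuation with weights $\lambda$.
\end{corollary}

\textit{Proof:} The invariant form has at most a simple pole along any divisor,
so it belongs to $P_1$. It shows that $a(v_\lambda)=0$, hence $N(v_\lambda)$ is a
component. A dominant loop has toric coordinates of the form
$t^{\lambda_i}u_i(t)$, where the $u_i$ are units. Replacing these units by
generic ones, we see that it belongs to $N(v_\lambda)$. We conclude by Corollary
\ref{dominant}. \hfill $\Box$

\medskip

\section{Construction of deformations on a log minimal model} \label{construction}

Suppose that $n\in\{2,3\}$ and $\kb(X)\geq0$. We use the following form of the
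log minimal model and log abundance theorems in these dimensions (see
\cite{K 92}, \cite{KMM 94}, and \cite{KM 98} for the terminology):

\medskip
\textit{There is a birational map $Y\dashrightarrow\Yb$ to a normal projective
$\mathbf Q$-factorial variety, whose inverse contracts no divisor, with the
following properties. If $\Db$ is the transform of $D$, then $(\Yb,\Db)$ is dlt,
$K_{\Yb}+\Db$ is semiample, and $P_m=H^0(\Yb,m(K_{\Yb}+\Db))$ for all
sufficiently divisible $m$.}
\medskip

For $\omega\in P_m$, the number $a_\omega(v)$ is the sum of the log discrepancy
of $v$ for $(\Yb,\Db)$ and of $v(\mathrm{div}(\omega)+m\Db)/m$. By semiampleness,
$a(v)$ is equal to that log discrepancy.

On $\Yb$, the coordinates of $X$ can have poles only along $\Db$. As $\Yb$ is
normal, they define a morphism:
$$\Yb\setminus\Db\longrightarrow X.$$
Consequently, a family of arcs $\Spec R[[t]]\to\Yb$ which meets $\Db$ only along
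$t=0$ gives a family of loops on $X$. A dominant loop whose center on $\Yb$ is not
in $\Db$ is an arc of $X$, hence of $U$. It belongs to $N(0)$ by Lemma
\ref{member}.

Let first $n=2$. By the classification of dlt surface pairs \cite[\S3.3]{K 13},
the formal germ of $(\Yb,\Db)$ at a closed point of $\Db$ is isomorphic to one of
the following:
$$(\A^2,\{xy=0\})\qquad\mbox{or}\qquad(\A^2,\{x=0\})/\mu_r,$$
where $r\geq1$ and $\mu_r$ acts with weights $(1,b)$, with $0\leq b<r$ and
$\gcd(b,r)=1$. Denote by $\mathcal V$ the set which consists of the trivial
valuation and of:

\medskip
(1) the valuations $q\cdot\ord_E$, where $q\geq1$ and $E$ is a component of $\Db$;

(2) at each node of $\Db$, the monomial valuations whose weights on $(x,y)$ are
positive integers;

(3) at each point with $r\geq2$, the monomial valuations with weights
$(j/r,\{bj/r\})$, where $j\geq1$ is not divisible by $r$ and $\{\cdot\}$ is the
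fractional part.
\medskip

The log discrepancy is $0$ in cases (1) and (2). It is $\{bj/r\}$ in case (3), as
one sees on the form $dx/x\wedge dy$. So $a(v)<1$ for all $v\in\mathcal V$.

\begin{proposition} \label{cover}
If $n=2$ and $\kb(X)\geq0$, then every loop belongs to $N(v)$ for some
$v\in\mathcal V$.
\end{proposition}

\textit{Proof:} By Corollary \ref{dominant}, we may assume that the loop $\gamma$
is dominant. We take its field of coefficients $K$ algebraically closed. The case
in which its center is not in $\Db$ was treated above. If the center is the
generic point of a component of $\Db$, then $\ord_\gamma$ is of type (1) and we
apply Lemma \ref{member}.

At a node, $x(\gamma)$ and $y(\gamma)$ are positive powers of $t$ times units.
Replacing the units by generic ones gives a family which meets $\Db$ only along
$t=0$. The valuation of its generic member is of type (2), and we apply the same
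lemma.

At a point of the second kind, the invariant function $x^r$ defines $\Db$. Along
$\gamma$ it has some order $j\geq1$. Extract an $r$-th root of $x^r(\gamma)$ and
use the invariant function $x^{r-b}y$. One finds that $\gamma$ is given by:
$$x=t^{j/r}u_1(t),\qquad y=t^{\{bj/r\}}u_2(t),$$
with $u_1,u_2\in K[[t]]$ and $u_1(0)\neq0$.

If $r$ does not divide $j$, both exponents are positive. We may then replace
$u_1$ by a generic unit and $u_2$ by a generic series. This family meets $\Db$
only along $t=0$, and the valuation of its generic member is of type (3). If $r$
divides $j$, then $u_2(0)=0$, and we replace $u_2$ by $u_2+s$. This gives a family
over $K[[s]]$ which again meets $\Db$ only along $t=0$. Its generic member is
centered at the generic point of a component of $\Db$, so its valuation is of type
(1). In both cases Lemma \ref{member} applies. \hfill $\Box$

\medskip
The last paragraph uses the usual description of arcs on a quotient by twisted
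arcs, as in \cite{KN 15}. In dimension three the singularities of $\Yb$ are no
longer quotients. We replace the explicit deformations by a count of equations,
in the spirit of Musta\c{t}\u{a}'s work \cite{M 01} on jet schemes.

\begin{proposition} \label{count}
Let $Z=\{g_1=\dots=g_c=0\}\subset\A^{n+c}$ be an integral complete intersection
of any dimension $n$, with its residue form $\omega_Z$. Let $f\neq0$ be a regular
function on $Z$, and let $v$ be a divisorial valuation centered on $Z$. Suppose
that $a_{\omega_Z}(v)>v(f)$. Then there is a non-trivial wedge at $v$ which is a
morphism $\Phi:\Spec K[[s,t]]\to Z$ and for which $f(\Phi)$ is $t^{v(f)}$ times a
unit.
\end{proposition}

\textit{Proof:} Put $q=v(f)$ and $K=K_v$. Let $\cO'$ be the quotient of the local
ring of $L_0Z$ at $\gamma_v$ by the coefficients of $1,t,\dots,t^{q-1}$ in $f$. By
Proposition \ref{selection}, its completion $R$ is Noetherian. Write $R=S/I$, with
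$S=K[[u_1,\dots,u_d]]$ and $I\subset\m_S^2$. As in the proof of that proposition,
it is enough to show that $\dim R\geq1$.

Consider the differential along $\gamma_v$:
$$\theta=(dg,df):K[[t]]^{n+c}\longrightarrow K[[t]]^c\oplus K[[t]]/(t^q).$$
Its kernel is $\Der_\C(\cO',K)$. The extension $K/\C$ is separable, so the
quotient of this kernel by $\Der_\C(K)=\Lambda_v$ is the Zariski tangent space of
$\cO'$. Therefore:
$$d=\dim_K(\ker\theta/\Lambda_v).$$

We claim that $I$ is generated by at most $\dim_K\coker\theta$ elements. Lift the
universal arc over $R$ to an arc of $\A^{n+c}$ over $S/\m_SI$. The values on this
lift of $g$, and of $f$ modulo $t^q$, define an element of
$\coker\theta\otimes_KI/\m_SI$, that is, a linear map
$(I/\m_SI)^*\to\coker\theta$. Suppose that its kernel contains a form
$\lambda\neq0$. The quotient $R_\lambda$ of $S/\m_SI$ by $\ker\lambda$ is an
extension of $R$ by $K$, over which the lift can be corrected so as to satisfy all
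the equations. We get a local homomorphism $\cO'\to R_\lambda$, and by completion
a section of $R_\lambda\to R$. Then $R_\lambda$ has embedding dimension $d+1$,
which is impossible for a quotient of $S$. This proves the claim.

Let $T=\ker(dg)\subset K[[t]]^{n+c}$ and $e=\dim_K\coker(dg)$. By Krull's theorem:
$$\dim R\geq\dim_K(\ker\theta/\Lambda_v)-\dim_K\coker\theta
   =\dim_K(T/\Lambda_v)-e-q.$$
The number $e$ is the minimal order along $\gamma_v$ of a maximal minor of $dg$.
If $h$ is a minor of that order, then $\omega_Z=\pm dz_1\wedge\dots\wedge dz_n/h$
in the complementary coordinates, and these identify $T$ with $K[[t]]^n$. So
$\omega_Z$ has order $-e$ on a basis of $T$. By (\ref{lattice}), it has order
$a_{\omega_Z}(v)$ on a basis of $\Lambda_v$. Hence
$\dim_K(T/\Lambda_v)=a_{\omega_Z}(v)+e$, and $\dim R\geq a_{\omega_Z}(v)-q>0$.
\hfill $\Box$

\medskip

\section{The proofs of the main theorems} \label{mainres}

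\begin{theorem} \label{surfaces}
Let $X$ be a normal affine surface. The map $v\mapsto N(v)$ is a bijection from
the set of divisorial valuations with $a(v)<1$ onto the set of components of $LX$.
More precisely:

(i) if $\kb(X)=-\infty$, then $LX$ has no component;

(ii) if $\kb(X)\geq0$, then the components are the families $N(v)$ with
$v\in\mathcal V$, and they cover $LX$.
\end{theorem}

\textit{Proof:} Suppose that $\kb(X)\geq0$. By Theorem \ref{general}, $N(v)$ is a
component whenever $a(v)<1$, in particular for $v\in\mathcal V$. By Proposition
\ref{cover}, every component is equal to $N(v)$ for some $v\in\mathcal V$. As
$v\mapsto N(v)$ is injective, $\mathcal V$ is the whole set $\{a<1\}$.

Suppose that $\kb(X)=-\infty$, so that $a\equiv+\infty$. The boundary of a normal
affine surface is connected, hence $D$ is connected. We use the theorem of Fujita,
Miyanishi, Sugie and Russell (see \cite[Chapter 2]{M 01b}):

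\medskip
\textit{A smooth surface with connected boundary and with $\kb=-\infty$ contains
an open subset isomorphic to $C\times\A^1$, where $C$ is a smooth affine curve.}
\medskip

Applied to $U$, it gives a birational morphism $C\times\A^1\to X$. By Corollary
\ref{dominant}, the generic point of a component would be a dominant loop
$(c(t),z(t))$. But such a loop is a specialization of $(c(t),z(t)+st^{-l})$, whose
valuation is different for large $l$. So there is no component. \hfill $\Box$

\medskip
Since $a(qv)=q\,a(v)$, one deduces that the space of loops detects the
logarithmic Kodaira dimension $-\infty$ and determines the essential skeleton:

\begin{corollary} \label{skeleton}
Let $X$ be a normal affine surface. Then $\kb(X)\geq0$ if and only if the space
of arcs $N(0)$ is a component of $LX$. A divisorial valuation $v$ satisfies
$a(v)=0$ if and only if $N(qv)$ is a component for every $q\geq1$.
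\end{corollary}

The second assertion persists in dimension three.

\begin{theorem} \label{threefolds}
Let $X$ be an affine threefold with isolated singularities and $\kb(X)\geq0$. A
divisorial valuation $v$ satisfies $a(v)=0$ if and only if $N(qv)$ is a component
of $LX$ for every $q\geq1$.
\end{theorem}

\textit{Proof:} One implication follows from Theorem \ref{general}. Suppose that
$a(v)>0$. In particular $v\neq0$. If the center of $v$ on $\Yb$ is not contained
in $\Db$, then $N(v)\subsetneq N(0)$. So we may assume that it is contained in a
component $S$ of $\Db$. Choose a closed point $p$ of this center.

Take successively the index one covers of $K_{\Yb}$ and of the components of
$\Db$ through $p$ \cite[5.19]{KM 98}. One gets an irreducible normal variety $Z$
and a finite morphism $\pi$ from $Z$ onto an affine neighborhood of $p$, which is
\'etale in codimension one. The divisors $K_Z$ and $\pi^*S$ are Cartier, and we
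may assume that $\pi^*\Db=\mathrm{div}(f)$.

The pair $(\Yb,S)$ is plt, so $(Z,\pi^*S)$ is plt too \cite[5.20]{KM 98}. Hence
$\pi^*S$ is normal and klt \cite[5.50, 5.51]{KM 98}. Its canonical divisor is
Cartier, so its singularities are rational double points. As $\pi^*S$ is Cartier,
$Z$ has embedding dimension at most $4$ at the points above $p$. It is therefore
a local complete intersection there.

Choose a divisorial valuation $v'$ of $\C(Z)$ which restricts to a multiple $qv$
of $v$. Its center contains a point above $p$. We replace $Z$ by a neighborhood of
this point which is a complete intersection in an affine space. Since
$K_Z+\mathrm{div}(f)=\pi^*(K_{\Yb}+\Db)$, the Hurwitz formula gives:
$$a_{\omega_Z}(v')-v'(f)=a(qv)>0.$$
Let $\Phi$ be the wedge given by Proposition \ref{count}. It meets
$\mathrm{div}(f)$ only along $t=0$. Composing it with
$Z\setminus\mathrm{div}(f)\to\Yb\setminus\Db\to X$, we get a morphism
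$\Psi:\Spec K[[s]]((t))\to X$. It remains to check that $\Psi$ is a non-trivial
wedge at $qv$.

Let $y_1,y_2,y_3$ be coordinates as in the definition of $\gamma_{qv}$. In
characteristic zero, $dy_1/y_1,dy_2,dy_3$ is still a basis of the logarithmic
forms at the generic point of the divisor which defines $v'$. By (\ref{lattice})
applied to $v'$, the derivations of $K$ take arbitrary values on the coefficients
$a_{ij}$ of the series $y_i(\gamma_{v'})$. These coefficients are thus
algebraically independent, so $\Psi$ reduces to $\gamma_{qv}$ modulo $s$.

The coordinates of $Z$ are algebraic over $\C(X)$. By Puiseux's theorem, the
coefficients of a dominant loop on $Z$ are therefore algebraic over the field
generated by the coefficients of its image in $X$, and they generate a finite
extension of it. In particular, $K$ is finite over $K_{qv}$. If $\Psi$ were
trivial, its coefficients would lie in a subfield $K_0$ of $K[[s]]$. Those of
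$\Phi$ would lie in the ring of elements of $K[[s]]$ which are algebraic over
$K_0$. This ring is a field, so $\Phi$ would be trivial too.

Hence $\Psi$ is non-trivial, and $N(qv)$ is not a component. \hfill $\Box$

\begin{remark} \label{examples}
\textbf{a)} The literal analogue of Nash's question would be whether every
valuation which is monomial for all log compactifications gives a component. The
answer is already negative for surfaces. If $v$ is of type (3), all its multiples
are monomial for every log compactification, by Theorem \ref{general}. Only
finitely many of them satisfy $a<1$.

For instance, let $X=\C^2\setminus\{x^2=y^3\}$. Then $\Yb$ is the weighted blow-up
of the origin in the weighted projective closure of $\C^2$, with weights $(3,2)$.
The curve $\Db$ is a chain of three curves. Each of its two ends passes through
one point with $r=2$ and one with $r=3$. So all three types occur.

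\textbf{b)} In dimension three, $N(v)$ may be a component although $a(v)\geq1$.
Let $B$ be the affine curve $w^2=z^3-z$, with the point $o=(0,0)$. Let $X$ be the
quotient of $\C^*\times B\times B$ by the free involution which changes the signs
of $u,w_1,w_2$, where $u$ is the coordinate of $\C^*$. Let $v$ be the monomial
valuation at $(0,o,o)$ which gives the weight $1/2$ to each of $u,w_1,w_2$. Near
this point, an element of $P_m$ pulls back to a regular multiple of
$(du/u\wedge dw_1\wedge dw_2)^{\otimes m}$. So $a(v)\geq v(w_1w_2)=1$.

Along a wedge at $v$, the invertible function $u^2$ is $t$ times a unit. After a
finite extension of $K$, the wedge therefore lifts equivariantly to
$K[[s,\tau]][1/\tau]$, where $\tau^2=t$. Its two projections to the elliptic curve
which completes $B$ extend to $\Spec K[[s,\tau]]$, and they send the closed point
to $o$. By equivariance, $w_1$ and $w_2$ are divisible by $\tau$. The leading
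coefficients of $u,w_1,w_2$ are algebraically independent, as they are so for
$s=0$. Hence the generic loop has valuation $v$, and the wedge is trivial by Lemma
\ref{member}. By Proposition \ref{selection}, $N(v)$ is a component.
\end{remark}

\medskip

\begin{thebibliography}{99}

\bibitem{B 24} N. Budur, J. de la Bodega, E. de Lorenzo Poza, J. Fern\'andez de
Bobadilla, T. Pe{\l}ka, \textit{On the embedded Nash problem}, Forum Math. Pi
\textbf{12} (2024).

\bibitem{DL 99} J. Denef, F. Loeser, \textit{Germs of arcs on singular algebraic
varieties and motivic integration}, Invent. Math. \textbf{135} (1999), 201--232.

\bibitem{FP 12} J. Fern\'andez de Bobadilla, M. Pe Pereira, \textit{The Nash
problem for surfaces}, Ann. of Math. \textbf{176} (2012), 2003--2029.

\bibitem{dF 13} T. de Fernex, \textit{Three-dimensional counter-examples to the
Nash problem}, Compos. Math. \textbf{149} (2013), 1519--1534.

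\bibitem{FD 16} T. de Fernex, R. Docampo, \textit{Terminal valuations and the Nash
problem}, Invent. Math. \textbf{203} (2016), 303--331.

\bibitem{IK 03} S. Ishii, J. Koll\'ar, \textit{The Nash problem on arc families of
singularities}, Duke Math. J. \textbf{120} (2003), 601--620.

\bibitem{JK 13} J. M. Johnson, J. Koll\'ar, \textit{Arc spaces of $cA$-type
singularities}, J. Singul. \textbf{7} (2013), 238--252.

\bibitem{KMM 94} S. Keel, K. Matsuki, J. McKernan, \textit{Log abundance theorem
for threefolds}, Duke Math. J. \textbf{75} (1994), 99--119; corrections, ibid.
\textbf{122} (2004), 625--630.

\bibitem{K 92} J. Koll\'ar et al., \textit{Flips and abundance for algebraic
threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem{K 13} J. Koll\'ar, \textit{Singularities of the minimal model program},
Cambridge Univ. Press, 2013.

\bibitem{KM 98} J. Koll\'ar, S. Mori, \textit{Birational geometry of algebraic
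varieties}, Cambridge Univ. Press, 1998.

\bibitem{KN 15} J. Koll\'ar, A. N\'emethi, \textit{Holomorphic arcs on
singularities}, Invent. Math. \textbf{200} (2015), 97--147.

\bibitem{KS 06} M. Kontsevich, Y. Soibelman, \textit{Affine structures and
non-Archimedean analytic spaces}, in: The unity of mathematics, Progr. Math.
\textbf{244}, Birkh\"auser, 2006, 321--385.

\bibitem{MMS 18} M. Mauri, E. Mazzon, M. Stevenson, \textit{Essential skeletons of
pairs and the geometric P=W conjecture}, arXiv:1810.11837.

\bibitem{M 01b} M. Miyanishi, \textit{Open algebraic surfaces}, CRM Monograph
Series \textbf{12}, Amer. Math. Soc., 2001.

\bibitem{M 01} M. Musta\c{t}\u{a}, \textit{Jet schemes of locally complete
intersection canonical singularities}, Invent. Math. \textbf{145} (2001),
397--424.

\bibitem{MN 15} M. Musta\c{t}\u{a}, J. Nicaise, \textit{Weight functions on
non-Archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr.
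Geom. \textbf{2} (2015), 365--404.

\bibitem{N 95} J. F. Nash, \textit{Arc structure of singularities}, Duke Math. J.
\textbf{81} (1995), 31--38.

\bibitem{PP 06} C. Pl\'enat, P. Popescu-Pampu, \textit{A class of non-rational
surface singularities with bijective Nash map}, Bull. Soc. Math. France
\textbf{134} (2006), 383--394.

\bibitem{R 06} A. J. Reguera, \textit{A curve selection lemma in spaces of arcs
and the image of the Nash map}, Compos. Math. \textbf{142} (2006), 119--130.

\end{thebibliography}

\end{document}
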